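\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\N}{\mathcal N}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lessapprox}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Sharp variation bounds for averages over nondegenerate curves in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge3$ and $p>n$ we find the critical exponent for $L^p(\R^n)$ boundedness of the $q$-variation of averages over a nondegenerate curve. It is $\max\{n,\frac{2(n-1)p}{p+2},\frac{2np}{p+4},\frac p2\}$. Boundedness fails at this exponent when $p>2n-4$, so the range is exact in dimensions three and four. The range $n<p\le 2n-4$ is out of reach of local smoothing, and we treat it by a sharp mixed norm estimate at $p=n$.
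\end{abstract}

\maketitle

\section{Introduction}

Variation seminorms measure how much a family of averages oscillates, and they carry more information than the maximal function. Their use goes back to L\'epingle's martingale inequality \cite{Lep}. For a function $a$ on $E\subset(0,\infty)$, set
\[
\|a\|_{v_q(E)}=\sup_{t_1<\dots<t_M,\ t_j\in E}\Big(\sum_j|a(t_{j+1})-a(t_j)|^q\Big)^{1/q}.
\]
Jones, Seeger and Wright \cite{JSW} strengthened the maximal theorems of Stein \cite{Stein} and Bourgain \cite{Bourgain}: the $q$-variation of the spherical means is bounded on $L^p(\R^n)$ if $p>\frac n{n-1}$ and $q>\max\{2,\frac pn\}$. The boundary of this range is studied in \cite{BOR,BCRS}.

Here we consider a smooth curve $\gamma:[0,1]\to\R^n$ which is nondegenerate, that is,
\begin{equation}\label{nondeg}
\det(\gamma'(s),\dots,\gamma^{(n)}(s))\ne0,\qquad 0\le s\le 1.
\end{equation}
Fix a nonnegative $\chi\in C_c^\infty(0,1)$, not identically zero, and put
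\[
A_tf(x)=\int f(x-t\gamma(s))\chi(s)\,ds,\qquad V_q(\A f)(x)=\|t\mapsto A_tf(x)\|_{v_q((0,\infty))}.
\]
The maximal operator $\sup_t|A_tf|$ is bounded on $L^p$ exactly when $p>n$. For $n=3$ this is due to Ko--Lee--Oh \cite{KLO1} and Beltran--Guo--Hickman--Seeger \cite{BGHS}, after work of Pramanik and Seeger \cite{PS}. The necessity of $p>n$ can be found in \cite{KLO2}. Gan, Maldague and Oh \cite{GMO} proved sharp local smoothing estimates in all dimensions. These yield the maximal bound for $p>\max\{n,2n-4\}$, and an example of Beltran and Hickman \cite{BH} shows that local smoothing can give no more. Oh and Woo \cite{OW} passed this barrier, and Gan, Oh and Shin \cite{GOS} reached the full range $p>n$.

The variation operator was recently studied in $\R^3$ by Ghosh and Shuin \cite{GS}. For $p>3$ they proved boundedness when $q>\max\{3,\frac{6p}{p+4},\frac p2\}$, and gave examples showing failure below this exponent. We treat all dimensions, and we also settle the critical exponent in their theorem.

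\begin{theorem}\label{main}
Let $n\ge3$ and $n<p<\infty$, let $\gamma$ satisfy \eqref{nondeg}, and set
\[
q_n(p)=\max\Big\{n,\ \frac{2(n-1)p}{p+2},\ \frac{2np}{p+4},\ \frac p2\Big\}.
\]
The inequality
\begin{equation}\label{var}
\|V_q(\A f)\|_{L^p(\R^n)}\le C\|f\|_{L^p(\R^n)},\qquad f\in\mathcal S(\R^n),
\end{equation}
holds if $q>q_n(p)$ and fails if $q<q_n(p)$. It also fails for $q=q_n(p)$ whenever $p>2n-4$. In particular, for $n=3$ and $n=4$ it holds if and only if $q>q_n(p)$.
\end{theorem}

The lower bounds hold for every nondegenerate curve. The only case left undecided is $q=q_n(p)$ with $n\ge5$ and $n<p\le2n-4$. The case $q=\infty$ is the maximal theorem of \cite{GOS}, which is not used in the proof.

For $p>2n-4$, the upper bound follows from \cite{GMO} along the lines of \cite{GS}. The main part of the theorem is the range $n<p\le2n-4$. There $q_n(p)=\frac{2(n-1)p}{p+2}$, a condition which is not visible in dimensions three and four or in the local smoothing exponent. It is reached through the following estimate.

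\begin{theorem}\label{mixed}
Let $n\ge4$ and $q_*=\frac{2n(n-1)}{n+2}$. If $\la\ge2$ and $\widehat f$ is supported in $\{\la/2\le|\xi|\le2\la\}$, then for every $\eps>0$,
\[
\Big\|\Big(\int_1^2|A_tf|^{q_*}dt\Big)^{1/q_*}\Big\|_{L^n(\R^n)}\lesssim_\eps\la^{-1/q_*+\eps}\|f\|_{L^n(\R^n)}.
\]
\end{theorem}

\subsection{Preliminaries}
Let $P_k$, $k\in\Z$, be the Littlewood--Paley projection to $2^{k-1}\le|\xi|\le2^{k+1}$, and let $\widetilde P_k$ be a slightly wider projection with $\widetilde P_kP_k=P_k$. We write $L^pL^q$ for $L^p_x(\R^n;L^q_t[1,2])$. The short variation is
\[
S_q(\A f)(x)=\Big(\sum_{j\in\Z}\|t\mapsto A_{2^jt}f(x)\|_{v_q([1,2])}^q\Big)^{1/q}.
\]
Up to a constant, $V_q(\A f)$ is at most $S_q(\A f)$ plus the $q$-variation of the sequence $(A_{2^j}f)_{j\in\Z}$. By van der Corput's lemma, the measure defining $A_1$ has Fourier transform $O(|\xi|^{-1/n})$. Hence \cite[Theorem 1.1]{JSW} bounds the second term on $L^p$ for $1<p<\infty$ and $q>2$, and only $S_q$ remains. For this we use the Sobolev embedding
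\begin{equation}\label{sob}
\|a\|_{v_q([1,2])}\lesssim R^{1/q}\big(\|a\|_{L^q[1,2]}+R^{-1}\|a'\|_{L^q[1,2]}\big),\qquad R\ge1,
\end{equation}
and two known theorems.

\begin{theorem}[{\cite[Theorem 1.1]{GMO}}]\label{LS}
Let $2\le p<\infty$ and $\sigma(p)=\min\{\frac1n,\frac1n(\frac12+\frac2p),\frac2p\}$. For $k\ge1$ and $\eps>0$ we have $\|A_tP_kf\|_{L^pL^p}\lesssim_\eps2^{-k(\sigma(p)-\eps)}\|f\|_p$.
\end{theorem}

\begin{theorem}[\cite{BDG}; see also \cite{GLYZ}]\label{dec}
Let $k\ge1$ and $2\le\nu<\infty$, and divide $[-1,0]$ into intervals $\theta$ of length $1/L$. If $\widehat F_\theta$ is supported in the $L^{-k}$-neighbourhood of $\{(u,\dots,u^k):u\in\theta\}$, then
\[
\Big\|\sum_\theta F_\theta\Big\|_\nu^2\lesssim_\eps L^{\eps+(1-k(k+1)/\nu)_+}\sum_\theta\|F_\theta\|_\nu^2 .
\]
\end{theorem}

The references treat $\nu=k(k+1)$, and the other exponents follow by the usual interpolation. By Fubini's theorem, it is enough that some surjective linear map onto $\R^k$ sends the Fourier supports into these neighbourhoods.

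The proof of Theorem \ref{mixed} borrows several ideas. Our frequency boxes are a variant of the planks of \cite{GMO}. Lemma \ref{wd} is a weighted form of decoupling of the kind found in \cite{CIW,CLPY}, and it passes from cones to curves as in \cite{PS}. The plan of combining refined decoupling with a weighted Kakeya-type estimate, proved by the high--low method of \cite{GSW}, comes from \cite{GOS}. Estimate \eqref{K1} is close in spirit to that work and to \cite{GGW}. The main new ingredient is \eqref{K2}, in which the density of a set in the cross-sections of a plank is raised to the power $2/3$. This is what gives the sharp value of $q$.

Sections \ref{sec2} and \ref{sec3} contain the necessary conditions. Theorem \ref{mixed} is proved in Section \ref{sec4}, and the sufficiency in Theorem \ref{main} in Section \ref{sec5}.

\section{Necessity of $q>n$ and $q>\frac p2$ in Theorem \ref{main}}\label{sec2}

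Since $V_q$ decreases as $q$ grows, failure of \eqref{var} for one $q$ implies failure for all smaller $q$. We first choose a convenient piece of the curve.

\begin{lemma}\label{arc}
There are a closed interval $J\subset\{\chi>0\}$ with centre $s_0$ and a number $c_0>0$ such that
\begin{enumerate}
\item[(a)] $\det(\gamma,\gamma',\dots,\gamma^{(n-1)})\neq0$ on $J$;
\item[(b)] $|t\gamma(s)-t'\gamma(s')|\sim|t-t'|+|s-s'|$ for $s,s'\in J$ and $t,t'\in[1,3]$;
\item[(c)] $\gamma([0,1])\cap B(\gamma(s_0),c_0)\subset\gamma(J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the determinant vanishes on an interval. There $\gamma=\sum_{j=1}^{n-1}c_j\gamma^{(j)}$ with smooth $c_j$. Differentiating and using \eqref{nondeg} gives successively $c_{n-1}=0,\dots,c_1=0$, and also $c_1'=1$, which is absurd. So the open set where $\chi>0$ and the determinant is nonzero is not empty.

In this set choose $s_0$ so that $\gamma(s_0)$ has the least number of preimages. For $s$ near $s_0$, the point $\gamma(s)$ has at most one preimage near each preimage of $\gamma(s_0)$, and no others. By minimality it has exactly one near each. Thus all branches of the curve through $\gamma(s_0)$ coincide near that point, which gives (c) for any $J$. For short $J$, (a) holds, and (b) follows from the independence of $\gamma(s_0)$ and $\gamma'(s_0)$.
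\end{proof}

Fix an interval $J_0\subset J$ about $s_0$ with $\gamma(J_0)\subset B(\gamma(s_0),c_0/2)$. Given finitely many $f_\alpha\in C_c^\infty$ with disjoint supports, and times $t_0<t_1<\cdots$, put
\[
W(x)=\Big(\sum_j\Big(\sum_\alpha|A_{t_{j+1}}f_\alpha(x)-A_{t_j}f_\alpha(x)|^2\Big)^{q/2}\Big)^{1/q}.
\]
Apply \eqref{var} to $\sum\pm f_\alpha$ and average over the signs. By Minkowski's and Khintchine's inequalities, \eqref{var} implies
\begin{equation}\label{test}
\|W\|_p\lesssim\Big(\sum_\alpha\|f_\alpha\|_p^p\Big)^{1/p}.
\end{equation}

\begin{lemma}\label{stack}
Let $q<p$. Suppose that for every small $\delta$ there is a family as above, supported in $\{|y|\sim1\}$ and with times in $[1,3]$, such that $W(x)\gtrsim\delta^{-n/p}(\sum\|f_\alpha\|_p^p)^{1/p}$ for $|x|\le c\delta$. Then \eqref{var} fails.
\end{lemma}

\begin{proof}
Replace $f_\alpha$ by $f_\alpha(\delta\,\cdot)$ and $t_j$ by $t_j/\delta$, and normalise. Then $\sum\|f_\alpha\|_p^p=1$ and $W\gtrsim1$ on $B(0,c)$. The supports and the times both have size $1/\delta$. The union of these families over $M$ widely separated values of $\delta$ has $W\gtrsim M^{1/q}$ on $B(0,c)$. So \eqref{test} would give $M^{1/q}\lesssim M^{1/p}$.
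\end{proof}

\begin{prop}\label{nec1}
Inequality \eqref{var} fails for $q=p/2$.
\end{prop}

\begin{proof}
Take $\sim\delta^{-1}$ points $u_\ell\in[1,2]$ which are $C\delta$-separated, with $C$ large. Let $0\le f_\ell\le1$ equal $1$ on the $\delta$-neighbourhood of $-u_\ell\gamma(J_0)$ and vanish outside its $2\delta$-neighbourhood. By Lemma \ref{arc}, the supports are disjoint, and for $|x|\le\delta$ we have $A_{u_\ell}f_\ell(x)\gtrsim1$ and $A_{u_\ell+C\delta/2}f_\ell(x)=0$. Thus $W\gtrsim\delta^{-1/q}=\delta^{-2/p}$ on $B(0,\delta)$, while $\sum\|f_\ell\|_p^p\sim\delta^{n-2}$. Now apply Lemma \ref{stack}.
\end{proof}

The remaining examples use wave packets at the frequencies chosen in \cite{BH,GS}. We take them to be compactly supported in space, which avoids stationary phase. For $s\in J_0$, define $e(s)$ by
\[
\langle e(s),\gamma(s)\rangle=1,\qquad\langle e(s),\gamma^{(j)}(s)\rangle=0\quad(1\le j<n).
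\]
Let $0\le\zeta\le1$ be smooth, equal to $1$ on $B(0,2)$ and supported in $B(0,3)$. With a small constant $c$, set
\[
\la=\delta^{-n},\qquad t_j=1+\frac{\pi j}{\la},\qquad f_{s,y}(z)=e^{i\la\langle e(s),z\rangle}\zeta\Big(\frac{z-y}{c\delta}\Big).
\]

\begin{lemma}\label{packet}
Let $\delta$ be small. If $|x-t\gamma(s)-y|\le c\delta/2$ for some $t\in[t_j,t_{j+1}]\cap[1,2]$, then $|A_{t_{j+1}}f_{s,y}(x)-A_{t_j}f_{s,y}(x)|\gtrsim\delta$.
\end{lemma}

\begin{proof}
For $u\in\{t_j,t_{j+1}\}$ we have $|x-u\gamma(s)-y|\le c\delta$, and
\[
A_uf_{s,y}(x)=e^{i\la(\langle e(s),x\rangle-u)}\int e^{-i\la u\langle e(s),\gamma(s')-\gamma(s)\rangle}\zeta\Big(\frac{x-u\gamma(s')-y}{c\delta}\Big)\chi(s')\,ds'.
\]
Where the integrand is nonzero, Lemma \ref{arc} gives $\gamma(s')=\gamma(s'')$ with $|s''-s|\lesssim c\delta$. So the phase in the integral is $O(c^n)$, and the integral has real part $\gtrsim\delta$. The factor in front changes sign between $t_j$ and $t_{j+1}$.
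\end{proof}

The next proof uses Fefferman's Besicovitch set argument \cite{Fef}, which was applied to the variation of circular means in \cite{BCRS}. The planar construction is that of Keich \cite{Keich}.

\begin{prop}\label{nec2}
Inequality \eqref{var} fails for $q=n$.
\end{prop}

\begin{proof}
Let $M$ be a large integer and $v_i=2-i/M$. For $d\in\{0,1\}^M$ put
\[
a_d=\sum_{i=1}^Md_i2^{-i},\qquad J_d=-\sum_{i=1}^Md_i2^{-i}v_i+[0,2^{-M}).
\]
The intervals $J_d$ are disjoint, because the $v_i$ decrease and are at least $1$. The left endpoint of $J_d+ta_d$ is $\sum_ld_l2^{-l}(t-v_l)$. For $v_i\le t\le v_{i-1}$, the terms with $l\ge i$ contribute $O(2^{-i}/M)$, so $\bigcup_d(J_d+ta_d)$ has length $O(M^{-1}+2^{i-M})$. The integral of this length over $1\le t\le2$ is $O(1/M)$.

We may assume $\gamma_1'(s_0)\ne0$. Choose $s_d\in J_0$ with $\gamma_1(s_d)=\gamma_1(s_0)+c_1a_d$, where $c_1$ is a small constant. Let $\delta\ll2^{-M}$. In each slab $c_1J_d\times[0,1]^{n-1}$ place $\sim2^{-M}\delta^{-n}$ disjoint balls $B(y,\delta)$, and take all the resulting functions $f_{s_d,y}$. The right side of \eqref{test} is then $O(1)$.

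For $t\in[1,2]$, let $\mathfrak n(x,t)$ count the pairs $(d,y)$ with $|x-t\gamma(s_d)-y|\le c\delta/2$. Then $\iint\mathfrak n\sim1$, and $\mathfrak n$ is supported in a subset of measure $O(1/M)$ of a fixed ball. Lemma \ref{packet} gives $W(x)^n\gtrsim\delta^n\la\int_1^2\mathfrak n(x,t)^{n/2}dt$. Since $\delta^n\la=1$ and $p\ge n$, H\"older's inequality yields
\[
\|W\|_p^n\gtrsim\iint\mathfrak n^{n/2}\gtrsim M^{n/2-1}.
\]
This contradicts \eqref{test} for large $M$.
\end{proof}

\section{Necessity of $q\ge\frac{2(n-1)p}{p+2}$ and $q\ge\frac{2np}{p+4}$ in Theorem \ref{main}}\label{sec3}

In \cite{BH,GS}, the packets focus at many different times. When $q>p$, it is better to let them focus only once.

\begin{prop}\label{nec3}
Inequality \eqref{var} fails if $q<\frac{2(n-1)p}{p+2}$. If $p>2n-4$, it also fails for $q=\frac{2np}{p+4}$.
\end{prop}

\begin{proof}
Take $\sim\delta^{-1}$ points $s_i\in J_0$ and $M$ points $u_\ell\in[1,3/2]$, both $C\delta$-separated. Use the functions $f_{s_i,y}$ with $y=-u_\ell\gamma(s_i)$. By Lemma \ref{arc} their supports are disjoint, and the $p$th powers of their norms add up to $\sim M\delta^{n-1}$.

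Let $|x|\le c\delta/4$. For each $\ell$ there are $\sim\la\delta=\delta^{1-n}$ indices $j$ with $t_j$ so close to $u_\ell$ that Lemma \ref{packet} applies for every $i$. Therefore
\[
W(x)\gtrsim\delta^{1/2}(M\delta^{1-n})^{1/q}.
\]
With $M=1$, \eqref{test} gives $\delta^{\frac12-\frac{n-1}q+\frac np}\lesssim\delta^{\frac{n-1}p}$. This forces $\frac{n-1}q\le\frac12+\frac1p$, which is the first claim.

With $M\sim\delta^{-1}$ and $q=\frac{2np}{p+4}$, we get $W\gtrsim\delta^{-2/p}$ on $B(0,c\delta/4)$, and $M\delta^{n-1}\sim\delta^{n-2}$. If $p>2n-4$, then $q<p$ and Lemma \ref{stack} applies.
\end{proof}

If $n<p\le2n-4$, then $q_n(p)=\frac{2(n-1)p}{p+2}$. If $p>2n-4$, then $q_n(p)=\max\{n,\frac{2np}{p+4},\frac p2\}$. So Propositions \ref{nec1}, \ref{nec2} and \ref{nec3} prove all the negative assertions of Theorem \ref{main}.

\section{Proof of Theorem \ref{mixed}}\label{sec4}

Fix a small $\eps>0$ and let $\la$ be large in terms of $\eps$. Let $L\sim\la^\eps$ be a power of $2$, and put $K=L^{n+2}$. In this section $C$ and all implicit constants may depend on $\eps$. We write $A\les B$ if $A\lesssim L^{c}B$ with $c$ \emph{independent} of $\eps$. It suffices to prove the theorem with such a loss. All intervals $I,\tau,\kappa,\theta$ are $L$-adic subintervals of $[0,1]$, and $s_\tau$ is the left endpoint of $\tau$.

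\subsection{Preparatory results}
For a parallelepiped $\Theta\subset\R^e$ centred at the origin, and $m>e$, put
\[
|z|_\Theta=\sup_{\zeta\in\Theta}|\langle z,\zeta\rangle|,\qquad\omega^m_\Theta(z)=|\Theta|(1+|z|_\Theta)^{-m}.
\]
Call $U\ge0$ \emph{$(\Theta,m)$-regular} if $U(z)\lesssim(1+|z-z'|_\Theta)^mU(z')$ for all $z,z'$. We use the following standard facts freely.
\begin{itemize}
\item The functions $\omega_\Theta^m$ and $u*\omega_\Theta^m$, with $u\ge0$, are $(\Theta,m)$-regular. Regularity persists when $\Theta$ is enlarged.
\item If $U$ is $(\Theta,m)$-regular, then $U*\omega_\Theta^{m'}\sim U$ for $m'>m+e$. Also, $U$ is comparable to its convolution with a nonnegative Schwartz function whose Fourier support is in $\Theta$.
\item If $\widehat F$ is supported in $C\Theta$, then $|F|\lesssim|F|*\omega_\Theta^m$ for every $m$.
\item For $m$ independent of $\eps$, we have $\omega^m_\Theta\les\omega^m_{K^{-1}\Theta}\les\omega^m_\Theta$.
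\end{itemize}

Let $g:[0,1]\to\R^{d+1}$ be smooth, with $g,g',\dots,g^{(d)}$ linearly independent, and put $Q_\zeta(s)=\langle\zeta,g(s)\rangle$. We need the space-time case $g=(\gamma,1)$, $d=n$, and the spatial case $g=\gamma'$, $d=n-1$.

A \emph{profile} is a sequence $b=(b_0,\dots,b_d)$ of powers of $L$, with $b_0\ge1$ and $b_d\lesssim L\la$, whose ratios $r_j=b_{j-1}/b_j$ satisfy
\[
r_1\le\dots\le r_d\le r_{d+1}:=1.
\]
There are $O(1)$ profiles, and we order them entrywise. An index $k\in\{1,\dots,d\}$ is a \emph{corner} if $r_{k+1}\ge K^2r_k$. Define the box and the shell
\begin{align*}
\Theta_b(s)&=\{\zeta:|Q_\zeta^{(j)}(s)|\le b_j\text{ for }0\le j\le d\},\\
\Sigma_b(s)&=\{\zeta\in C\Theta_b(s):|Q_\zeta^{(k)}(s)|\ge b_k/(CL)\text{ at every corner }k\}.
\end{align*}
The constant $C$ may grow from one occurrence to the next. Put $b_{d+1}=b_d$ and $r_{d+2}=1$. By Taylor's formula, for $\zeta\in C\Theta_b(s)$ and $0\le j\le d+1$,
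\begin{equation}\label{taylor}
|Q_\zeta^{(j)}(s')|\lesssim b_j\quad\text{if }|s'-s|\le r_{j+1}.
\end{equation}
If $k$ is a corner and $|s'-s|\le r_1$, it follows that $|Q_\zeta^{(k)}(s')-Q_\zeta^{(k)}(s)|\lesssim K^{-2}b_k$. Hence \emph{moving $s$ by at most $r_1$ changes $\Theta_b(s)$ and $\Sigma_b(s)$ only by constants}.

For a power $r\in[r_1,1]$ of $L$, let $b^r$ be the profile with last entry $b_d$ and ratios $\max\{r_j,r\}$. It increases with $r$, and $b^{r_1}=b$.

Let $\psi\in C_c^\infty(-1,1)$ equal $1$ on $[-\frac12,\frac12]$, and put $\psi_k(y)=\psi(Ly_k/b_k)$ for $y\in\R^d$. If $E$ is a set of corners, dividing $b_k$ by $L$ for each $k\in E$ produces another profile $b^E$. We have
\begin{equation}\label{split}
1=\prod_{k\text{ corner}}(1-\psi_k)-\sum_{E\ne\emptyset}(-1)^{|E|}\prod_{k\in E}\psi_k.
\end{equation}
Multiply this by $\prod_j\psi(y_j/2b_j)$. Then split the term with index $E$ again using the profile $b^E$, and continue. The process stops after $O(1)$ steps. It gives $O(1)$ smooth functions $a(y)$ which sum to $1$ on $\{|y_j|\le b_j\}$. Each is attached to a profile $b'\le b$ with $b_0'=b_0$, and satisfies
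\begin{equation}\label{cut}
\begin{gathered}
\operatorname{supp}a\subset\{|y_j|\le2b'_j\text{ for all }j,\ \ |y_k|\ge b'_k/2L\text{ at the corners of }b'\},\\
|\partial^\alpha a|\lesssim_\alpha\textstyle\prod_j(L/b_j')^{\alpha_j}.
\end{gathered}
\end{equation}

For $\nu>2$ put $\nu^*=\nu/(\nu-2)$ and
\[
D_\nu(b)=\prod_{k=1}^d(r_{k+1}/r_k)^{(1-k(k+1)/\nu)_+}.
\]

\begin{lemma}\label{wd}
Let $b$ be a profile, and let $\tau$ range over the intervals of length $r_1$.

\textup{(i)} The sets $\Sigma_b(s_\tau)$ have overlap $\les1$.

\textup{(ii)} Let $H_\tau$ be bounded functions with Fourier support in $\Sigma_b(s_\tau)$. For each interval $\kappa$ of length at least $r_1$, put $\Theta_\kappa=K^{-1}\Theta_{b^{|\kappa|}}(s_\kappa)$. Let $0<\phi_\kappa\le1$ be $(\Theta_\kappa,C)$-regular, with Fourier support in $C\Theta_\kappa$, and put $X_\tau=\prod_{\kappa\supset\tau}\phi_\kappa$. Then for $w\ge0$, and for $\nu>2$ and $m>d+1$ independent of $\eps$,
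\[
\int\Big|\sum_\tau X_\tau H_\tau\Big|^2w\les D_\nu(b)\sum_\tau\int|H_\tau|^2\Big((X_\tau^2w)^{\nu^*}*\omega^m_{\Theta_b(s_\tau)}\Big)^{1/\nu^*}.
\]
\end{lemma}

\begin{proof}
Call a length $r$ \emph{generic of type $k$} if $Kr_k\le r\le r_{k+1}/K$. In that case $k$ is a corner. At most $2(n+2)d$ of the powers of $L$ in $(r_1,1]$ are not generic.

Suppose that $r=|\kappa|$ is generic of type $k$. Let $\tau\subset\kappa$, $u=(s_\kappa-s_\tau)/r$ and $\zeta\in\Sigma_b(s_\tau)$. Expand at $s_\tau$ up to the $k$th derivative, and use \eqref{taylor} for the remainder. This gives
\begin{equation}\label{jet}
\frac{r^{j-k}}{b_k}Q_\zeta^{(j)}(s_\kappa)=\frac{Q_\zeta^{(k)}(s_\tau)}{b_k}\,\frac{u^{k-j}}{(k-j)!}+O(K^{-1}),\qquad0\le j\le k.
\end{equation}
Indeed, the lower order terms are $O(r_k/r)$, and the remainder is $O(r/r_{k+1})$.

(i) The cases $j=k-1$ and $j=k$ of \eqref{jet} show that $\zeta$ determines $u$ up to $O(L/K)$. So the $\tau\subset\kappa$ with $\zeta\in\Sigma_b(s_\tau)$ lie in at most two of the $L$ children of $\kappa$. There are $O(1)$ generic lengths, and each other length costs a factor $L$. This proves (i).

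(ii) Split $H_\tau$ by a smooth partition of unity at scale $K^{-1}$ in the variables $Q_\zeta^{(k)}(s_\tau)/b_k$, where $k$ runs over the corners. This gives $\les1$ pieces, and we treat one at a time. Thus we replace $H_\tau$ by $H'_\tau$, on whose Fourier support
\[
Q_\zeta^{(k)}(s_\tau)=b_k(c_k+O(K^{-1})),\qquad L^{-1}\lesssim|c_k|\lesssim1,
\]
with $c_k$ independent of $\tau$. Moreover, $|H_\tau'|\les|H_\tau|*\omega_{\Theta_\tau}^{m+d+2}$.

Put $F_\tau=H_\tau'$. For longer intervals put $F_\kappa=\sum_\theta\phi_\theta F_\theta$, where $\theta$ runs over the children of $\kappa$. Then $\sum X_\tau H_\tau'=\phi_{[0,1]}F_{[0,1]}$. Note that $\Theta_{\kappa'}\subset C\Theta_\kappa$ whenever $\kappa'\subset\kappa$. Define
\[
\N_\kappa(F,v)=\int\big(|F|^\nu*\omega^M_{\Theta_\kappa}\big)^{2/\nu}\big(v^{\nu^*}*\omega^M_{\Theta_\kappa}\big)^{1/\nu^*}.
\]
H\"older's inequality gives $\int|F|^2v\lesssim\N_\kappa(F,v)$. We claim that
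\begin{align}
\N_\kappa(F_\kappa,v)&\lesssim D_\kappa\sum_\theta\N_\kappa(\phi_\theta F_\theta,v),\label{n1}\\
\N_\kappa(F,v)&\lesssim\N_\theta(F,v),\label{n2}\\
\N_\theta(\phi_\theta F,v)&\lesssim\N_\theta(F,\phi_\theta^2v).\label{n3}
\end{align}
Here $D_\kappa=L^{\eps+(1-k(k+1)/\nu)_+}$ if $|\kappa|$ is generic of type $k$, and $D_\kappa=L$ otherwise. Each inequality holds for any given exponent $M$ on the right, provided the exponent on the left is large enough.

Inequality \eqref{n3} follows from the regularity of $\phi_\theta$. For \eqref{n2}, convolve the integrand with $\omega^M_{\Theta_\theta}$, apply H\"older's inequality, and use $\Theta_\theta\subset C\Theta_\kappa$. At a non-generic length, \eqref{n1} is the Cauchy--Schwarz inequality.

At a generic length $r$ of type $k$, let $\pi(\zeta)\in\R^k$ be given by the left side of \eqref{jet} for $0\le j<k$. Since $b_j^r=b_kr^{k-j}$ for $j\le k$, we have $\pi(\Theta_\kappa)\subset B(0,C/K)$. The Fourier support of $\phi_\theta F_\theta$ lies in $\bigcup_{\tau\subset\theta}\operatorname{supp}\widehat{H'_\tau}+C\Theta_\kappa$. By \eqref{jet}, the map $c_k^{-1}\pi$ sends it into the $O(L/K)$-neighbourhood of the arc of $(u^{k-j}/(k-j)!)_{j<k}$ corresponding to $\theta$. Also, $L/K\le L^{-k-1}$.

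All this remains true after multiplication by $\Psi(z-\cdot)$, where $\Psi$ is a Schwartz function adapted to $\Theta_\kappa$, with Fourier support in $\Theta_\kappa$ and $\|\Psi\|_\nu=1$. Theorem \ref{dec} therefore gives
\[
(|F_\kappa|^\nu*|\Psi|^\nu)^{2/\nu}\lesssim D_\kappa\sum_\theta(|\phi_\theta F_\theta|^\nu*|\Psi|^\nu)^{2/\nu}.
\]
Since $|\Psi|^\nu*\omega^M_{\Theta_\kappa}\sim\omega^M_{\Theta_\kappa}$, Minkowski's inequality gives \eqref{n1}.

We iterate \eqref{n1}--\eqref{n3} through the $O(1/\eps)$ lengths. The product of the factors $D_\kappa$ is $\les D_\nu(b)$, so
\[
\int\Big|\sum_\tau X_\tau H_\tau'\Big|^2w\les D_\nu(b)\sum_\tau\N_\tau(H'_\tau,X_\tau^2w),
\]
with $M$ as large as we wish. The first factor in $\N_\tau$ is $\les|H_\tau|^2*\omega^{m+d+2}_{\Theta_\tau}$. In the second factor we lower $M$ to $m$. It is then $(\Theta_\tau,m)$-regular and absorbs this convolution. Finally, we replace $\Theta_\tau$ by $K\Theta_\tau=\Theta_b(s_\tau)$.
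\end{proof}

\subsection{Two Kakeya-type estimates}
From now on, $\Theta_b$ and $\Sigma_b$ refer to the space-time case, with $b=(b_0,\dots,b_n)$. We write $\Theta'_b$ and $\Sigma'_b$ for the spatial box and shell of $(b_1,\dots,b_n)$, and we put
\[
y(\xi,s)=\big(\langle\xi,\gamma^{(j)}(s)\rangle\big)_{j=1}^n.
\]
If $b_0=1$, then
\begin{equation}\label{prod}
\prod_{k=1}^n(r_{k+1}/r_k)^{n-k}=\prod_{j=1}^n\frac{r_j}{r_1}=\frac{b_1^n}{b_n}.
\end{equation}

Fix a profile $\beta$ with $\beta_0=1$. Put $N=\beta_1$, and let $I$ range over the intervals of length $1/N$. Let $\B$ be the set of profiles $b\le\beta$. Suppose that functions $h_I\ge0$ on $\R^n$ and a number $S>0$ satisfy
\begin{equation}\label{hyp}
\sum_I\|h_I\|_1\les S,\qquad\sum_{I\subset\tau}h_I*\omega^{n+1}_{\Theta'_b(s_\tau)}\les1\quad\text{for }b\in\B,\ |\tau|=1/b_1.
\end{equation}
Choose $\vartheta(u)\sim(1+|u|)^{-n-1}$ with Fourier support in $[-1,1]$. For $b\in\B$ define
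\[
\varpi_{I,b}\Big(\sum_{j=1}^nz_j\gamma^{(j)}(s_I)\Big)=\prod_{j=1}^nb_j\vartheta(b_jz_j),\qquad G_{I,b}(x,t)=\vartheta(t)\,(h_I*\varpi_{I,b})(x-t\gamma(s_I)),
\]
and put $G_I=G_{I,\beta}$. These functions have three properties.
\begin{enumerate}
\item[(G1)] $G_{I,b}$ has Fourier support in $\Theta_b(s_I)$ and is $(\Theta_b(s_I),m_0)$-regular, where $m_0=(n+1)^2$. Also, $\|G_{I,b}\|_1\lesssim\|h_I\|_1$.
\item[(G2)] $\sum_{I\subset\tau}G_{I,b}\les1$ if $|\tau|=1/b_1$.
\item[(G3)] The multiplier $\prod_{k\in E}\psi_k(y(\xi,s_I))$ sends $G_{I,b}$ to a function of modulus $\lesssim G_{I,b^E}\les G_{I,b}$. If $a$ satisfies \eqref{cut}, then $a(y(\xi,s_I))$ sends $G_{I,b}$ to a function of modulus $\les G_{I,b'}$.
\end{enumerate}
Property (G1) is immediate. Property (G2) follows from \eqref{hyp}, since $\varpi_{I,b}\lesssim\omega^{n+1}_{\Theta_b'(s_\tau)}$ and $|\gamma(s_I)-\gamma(s_\tau)|_{\Theta'_b(s_\tau)}\lesssim1$. For (G3), work in one coordinate $z_j$ at a time. The convolution of $R\vartheta(R\,\cdot)$ and $R'\vartheta(R'\,\cdot)$ is $\lesssim R'\vartheta(R'\,\cdot)$ when $R'\le R$. Note that the first bound in (G3) loses no power of $L$.

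\begin{lemma}\label{L2}
For $b\in\B$ and any set $\mathcal E$ of intervals $I$, we have $\|\sum_{I\in\mathcal E}G_{I,b}\|_2^2\les\sum_{I\in\mathcal E}\|h_I\|_1$.
\end{lemma}

\begin{proof}
Decompose $G_{I,b}$ with the multipliers $a(y(\xi,s_I))$, and fix one $a$, attached to $b'$. For $|\tau|=1/b_1'$, let $H_\tau$ be the sum of the pieces with $I\in\mathcal E$ and $I\subset\tau$. It has Fourier support in $\Sigma_{b'}(s_\tau)$, and $\|H_\tau\|_\infty\les1$ by (G2) and (G3). By Lemma \ref{wd}(i),
\[
\Big\|\sum_\tau H_\tau\Big\|_2^2\les\sum_\tau\|H_\tau\|_2^2\les\sum_\tau\|H_\tau\|_1\les\sum_{I\in\mathcal E}\|h_I\|_1.\qedhere
\]
\end{proof}

\begin{prop}\label{kak}
Let $Y\subset\R^n\times[1,2]$ be a bounded set with $|\{t:(x,t)\in Y\}|\le\eta$ for every $x$. Put $u_I(\cdot,t)=\mathbf 1_Y(\cdot,t)*\omega^m_{\Theta'_\beta(s_I)}$, where $m=m(n)$ is large. Then
\begin{align}
\sum_I\int G_Iu_I&\les\big(N^n\eta\,|Y|^nS\big)^{\frac1{n+1}},\label{K1}\\
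\sum_I\int G_Iu_I^{2/3}&\les\big(|Y|S\big)^{1/2}.\label{K2}
\end{align}
\end{prop}

\begin{proof}
\emph{Step 1: truncation.} Let $\B_1=\{b\in\B:b_1=N\}$. For $b\in\B_1$ put
\[
\ell(b)=N/b_2,\qquad\tilde b=(N\ell(b),b_1,\dots,b_n).
\]
Then $\tilde b$ is a profile whose first two ratios equal $\ell(b)$. Its corners are the corners $k\ge2$ of $b$. For $|\tau|=\ell(b)$ set
\[
\Gamma_{\tau,b}=\sum_{I\subset\tau}G_{I,b},\qquad\Gamma^+_{\tau,b}=\Gamma_{\tau,b}*\omega^{m_0+n+2}_{K^{-1}\Theta_{\tilde b}(s_\tau)}.
\]
The function $\Gamma_{\tau,b}$ is $(\Theta_{\tilde b}(s_\tau),m_0)$-regular. By (G2) and Lemma \ref{L2},
\begin{equation}\label{gam}
\Gamma_{\tau,b}\les\Gamma^+_{\tau,b}\les N\ell(b),\qquad\sum_\tau\big(\|\Gamma_{\tau,b}\|_2^2+\|\Gamma^+_{\tau,b}\|_2^2\big)\les S.
\end{equation}

Fix $A\ge1$. Choose $0<\phi_{\tau,b}\le1$ comparable to $(1+\Gamma^+_{\tau,b}/A)^{-1}$, with Fourier support in $K^{-1}\Theta_{\tilde b}(s_\tau)$. Let $\tau(I,b)$ be the interval of length $\ell(b)$ containing $I$, and put
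\[
X_{I,b}=\prod_{b'\in\B_1,\ b'\le b}\phi_{\tau(I,b'),b'},\qquad\I(b)=\int_Y\sum_IX_{I,b}G_{I,b},\qquad\I=\max_{b\in\B_1}\I(b)<\infty.
\]
If $b'\le b$, then $\ell(b')\ge\ell(b)$ and $X_{I,b}\le X_{I,b'}$. In particular, $X_{I,b}$ depends only on $\tau=\tau(I,b)$, and we also write it as $X_{\tau,b}$. We will show that
\begin{equation}\label{claim}
\I\les\min\Big\{\big(N^n\eta|Y|^nS\big)^{\frac1{n+1}},\ A^{1/2}|Y|^{3/4}S^{1/4}\Big\}.
\end{equation}

\emph{Step 2: reduction to high frequencies.} Apply \eqref{split} for the profile $\tilde b$, at $y=y(\xi,s_I)$, to $G_{I,b}$. Let $H_{\tau,b}$ be the sum over $I\subset\tau$ of the first terms. It has Fourier support in $\Sigma_{\tilde b}(s_\tau)$, and $|H_{\tau,b}|\les\Gamma_{\tau,b}$ by (G3). Put $\Phi_b=\sum_\tau X_{\tau,b}H_{\tau,b}$. By (G3) and $X_{I,b}\le X_{I,b^E}$,
\[
\I(b)\lesssim\int_Y|\Phi_b|+\sum_{E\ne\emptyset}\I(b^E).
\]
Each $b^E$ here lies in $\B_1$ and is strictly smaller than $b$. After $O(1)$ iterations we obtain $\I\lesssim\max_b\int_Y|\Phi_b|$.

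\emph{Step 3: the high frequency term.} Fix $b\in\B_1$. Let $B=[-b_n,b_n]^{n+1}$ and $w=\mathbf 1_Y*\omega_B^M$, with $M$ large in terms of $\eps$. Then $\int w\lesssim|Y|$ and $\|w\|_\infty\lesssim\min\{1,\eta b_n\}$. The function $\Phi_b$ has Fourier support in $CB$, and $X_{\tau,b}\Gamma_{\tau,b}$ is $(B,C)$-regular. Hence
\[
\Big(\int_Y|\Phi_b|\Big)^2\lesssim|Y|\int|\Phi_b|^2w,\qquad\int w\sum_\tau X_{\tau,b}\Gamma_{\tau,b}\lesssim\I.
\]

Suppose that $b'\in\B_1$, $b'\le b$ and $r=\ell(b')$. Then $\widetilde{b'}\le(\tilde b)^r$. This is clear for the entries with $j\ge1$, and for $j=0$ it holds because $(\tilde b)^r_0=r(\tilde b)^r_1\ge rN$. So Lemma \ref{wd}(ii) applies to the profile $\tilde b$, with $\phi_\kappa$ the product of the $\phi_{\kappa,b'}$ over all $b'\le b$ with $\ell(b')=|\kappa|$. H\"older's inequality and the regularity of $\Gamma_{\tau,b}$ then give
\[
\int|\Phi_b|^2w\les D_\nu(\tilde b)\Big(\sum_\tau\|\Gamma_{\tau,b}\|_2^2\Big)^{2/\nu}\Big(\sum_\tau\int\Gamma_{\tau,b}^2(X_{\tau,b}^2w)^{\nu^*}\Big)^{1-2/\nu}.
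\]
By \eqref{gam}, we have $X_{\tau,b}\Gamma_{\tau,b}\le\phi_{\tau,b}\Gamma_{\tau,b}\les\min\{A,N\ell(b)\}$. Therefore
\begin{equation}\label{high}
\Big(\int_Y|\Phi_b|\Big)^2\les|Y|\,D_\nu(\tilde b)\big(\|w\|_\infty S\big)^{2/\nu}\big(\min\{A,N\ell(b)\}\,\I\big)^{1-2/\nu}.
\end{equation}

First take $\nu=6$. The first two ratios of $\tilde b$ agree, so $D_6(\tilde b)=1$. Thus $\I^2\les|Y|S^{1/3}(A\I)^{2/3}$, which is the second bound in \eqref{claim}.

Next take $\nu=2n$, and let $r_j$ be the ratios of $b$. We have $N\ell(b)=r_2/r_1$ and $(1-\frac{k(k+1)}{2n})_+\le1-\frac kn$. So \eqref{prod} gives
\[
D_{2n}(\tilde b)(N\ell(b))^{1-1/n}\le(N^n/b_n)^{1/n}.
\]
Since $\|w\|_\infty\lesssim\eta b_n$, we get $\I^2\les|Y|(N^n\eta S)^{1/n}\I^{1-1/n}$. This is the first bound in \eqref{claim}.

\emph{Step 4: removal of the truncation.} Put $V_I=1+\sum_{b\in\B_1}\Gamma^+_{\tau(I,b),b}$. Then $1\le V_I\les N$, and $X_{I,\beta}\gtrsim1$ wherever $V_I\le A$. Use the first bound in \eqref{claim} with $A$ very large, and the second for $O(\log\la)$ dyadic values of $A$. This gives
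\begin{equation}\label{two}
\sum_I\int_YG_I\les\big(N^n\eta|Y|^nS\big)^{\frac1{n+1}},\qquad\sum_I\int_YG_IV_I^{-1/2}\les|Y|^{3/4}S^{1/4}.
\end{equation}
On the other hand, by the Cauchy--Schwarz inequality, Lemma \ref{L2} and \eqref{gam},
\[
\sum_I\int G_IV_I\les S+\sum_{b\in\B_1}\sum_{|\tau|=\ell(b)}\Big\|\sum_{I\subset\tau}G_I\Big\|_2\|\Gamma^+_{\tau,b}\|_2\les S.
\]

For fixed $t$, both $G_I$ and $V_I$ are regular in $x$ with respect to $\Theta'_\beta(s_I)$, with exponents depending only on $n$. So in \eqref{two} we may replace $\mathbf 1_Y$ by $u_I$. The first inequality then becomes \eqref{K1}. The second gives
\[
\sum_I\int G_Iu_I^{2/3}\le\Big(\sum_I\int G_IV_I^{-1/2}u_I\Big)^{2/3}\Big(\sum_I\int G_IV_I\Big)^{1/3}\les|Y|^{1/2}S^{1/2}.\qedhere
\]
\end{proof}

\subsection{Conclusion of the proof}
Write $q=q_*$, and note that $q\ge n\ge4$.

\begin{prop}\label{restricted}
Suppose that $|f|\lesssim1$, that $\|f\|_2^2\lesssim S\lesssim1$, and that $\widehat f$ is supported in $\{|\xi|\sim\la\}$. Let $Y$ be as in Proposition \ref{kak}, contained in a fixed ball, with $\eta\le1$. Then
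\[
\int_Y|A_tf(x)|^2\,dx\,dt\les\la^{-\frac2q}\,\eta^{\frac2n-\frac2q}\,|Y|^{1-\frac2n}S^{\frac2n}.
\]
\end{prop}

\begin{proof}
On the support of $\widehat f$ we have $|y(\xi,s)|\sim\la$. Let $\Lambda$ be the least power of $L$ that bounds this quantity. Take the functions $a$ of \eqref{cut} for the profile $(1,\Lambda,\dots,\Lambda)$. Then $A_tf$ is a sum of $O(1)$ functions $F$ given by
\[
\widehat{F(\cdot,t)}(\xi)=\widehat f(\xi)\int e^{-it\langle\xi,\gamma(s)\rangle}a(y(\xi,s))\chi(s)\,ds.
\]
Fix one of them. Let $\beta$ be the profile attached to $a$, and let $r_j$ be its ratios. We may assume $\beta_n\gtrsim\la$, since otherwise $F=0$.

Suppose first that $1$ is a corner. On the support of the integrand, the first $s$-derivative of the phase has size $\gtrsim\beta_1/L$, and its derivative of order $j+1$ is $O(\beta_1r_2^{-j})$. The $j$th derivative of the amplitude is $O((L/r_2)^j)$. Each integration by parts therefore gains $O(L^2r_1/r_2)=O(L^{-1})$. Hence $|F|\lesssim\la^{-1}S^{1/2}$. This suffices, because $|Y|\lesssim\eta\le1$ and $S\lesssim1$.

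Now suppose that $r_2<K^2r_1$, and put $N=\beta_1=1/r_1$. Splitting the $s$-integral into the intervals $I$ gives
\[
F=\frac1N\sum_Ig_I,\qquad g_I(x,t)=\frac1{|I|}\int_I\big[a(y(D,s))f\big](x-t\gamma(s))\,\chi(s)\,ds.
\]
For $s\in I$, the multiplier $a(y(\xi,s))$ is supported in $\Sigma'_\beta(s_I)$. Choose $m_I(\xi)=\tilde a(y(\xi,s_I))$ equal to $1$ on this shell and supported in a slightly larger one, where $\tilde a$ obeys the same derivative bounds as $a$. Put $h_I=|m_I(D)f|^2$.

We verify \eqref{hyp}. An interval of length $r_2$ contains at most $K^2$ intervals $I$. So by Lemma \ref{wd}(i), the supports of the $m_I$ have overlap $\les1$. This gives the first condition.

For the second, let $b\in\B$ and $|\tau|=1/b_1$. If $I\subset\tau$, then $\Theta'_b(s_\tau)\subset C\Theta'_\beta(s_I)$. Hence, in coordinates in which $\Theta'_b(s_\tau)$ is the unit cube, every multiplier $\sum_{I\subset\tau}\pm m_I$ has $C^{n+1}$ norm $\les1$. A multiplier with bounded $C^{n+1}$ norm is bounded on $L^2((1+|x-x_0|)^{-n-1}dx)$, uniformly in $x_0$, because multiplication by it is bounded on the Sobolev space $H^{-(n+1)/2}$. Averaging over the signs and using $|f|\lesssim1$ gives the second condition.

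For $s\in I$, the kernel of $a(y(D,s))$ is $\les\omega^{n(n+1)}_{\Theta'_\beta(s_I)}\lesssim\varpi_{I,\beta}$, and $|\gamma(s)-\gamma(s_I)|_{\Theta'_\beta(s_I)}\lesssim1$. It follows that $|g_I|^2\les G_I$ for $1\le t\le2$.

For each fixed $t$, apply Lemma \ref{wd}(ii) in the spatial case, with $\phi_\kappa\equiv1$, $w=\mathbf 1_Y(\cdot,t)$ and $\nu=3q/2$. The function $H_\tau$ is the sum of the at most $K^2$ functions $g_I(\cdot,t)$ with $I\subset\tau$. Integrating in $t$, we obtain
\begin{equation}\label{fixed}
\int_Y|F|^2\les N^{-2}D\sum_I\int G_Iu_I^{1-\frac4{3q}},\qquad D=\prod_{k=2}^n(r_{k+1}/r_k)^{(1-\frac{2k(k-1)}{3q})_+}.
\end{equation}
For $2\le k\le n$ we have
\[
q=2n-\frac{6n}{n+2}\le2n-\frac83\le2(n-k)+\frac23k(k-1).
\]
So the $k$th exponent in $D$ is at most $2(n-k)/q$, and \eqref{prod} gives $D\lesssim(N^n/\la)^{2/q}$.

Finally, $1-\frac4{3q}=(1-\frac4q)\cdot1+\frac4q\cdot\frac23$, and the value of $q$ gives $\frac1{n+1}(1-\frac4q)=\frac2n-\frac2q$. By H\"older's inequality, \eqref{K1} and \eqref{K2},
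\[
\int_Y|F|^2\les N^{-2}\Big(\frac{N^n}\la\Big)^{\frac2q}\big(N^n\eta|Y|^nS\big)^{\frac2n-\frac2q}\big(|Y|S\big)^{\frac2q}=\la^{-\frac2q}\eta^{\frac2n-\frac2q}|Y|^{1-\frac2n}S^{\frac2n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{mixed}]
Let $P$ be a smooth projection to $|\xi|\sim\la$ which reproduces the functions in the theorem. We bound $A_tPf$ for arbitrary $f$. The kernel of $A_tP$ is $O(\la^n)$, and it is $O(\la^{-1}|x|^{-n-1})$ for large $|x|$. So we may assume that $f$ is supported in a unit cube, that $x$ lies in a fixed ball, and that $\|f\|_n=1$.

The part of $f$ where $|f|\notin[\la^{-n-1},\la^{n+1}]$ has $L^1$ norm $O(\la^{-n-1})$ and contributes $O(\la^{-1})$. The rest is a sum of $O(\log\la)$ functions $2^if_i$, where $|f_i|\le1$ and $f_i$ is supported in a set of measure $S_i\lesssim2^{-in}$.

Let $F=2^iA_tPf_i$, so that $|F|\lesssim\la^n$. Discard the points where $|F|\le\la^{-1}$. Sort the others by the dyadic size $h$ of $|F|$, and then by the dyadic size $\eta$ of the $t$-sections of each level set. Sections of measure below $\la^{-(n+1)q}$ contribute $O(\la^{-1})$ to the $L^q_t$ norm. This leaves $O(\log^2\la)$ sets $Y$. For each of them, Proposition \ref{restricted} applied to $Pf_i$ gives
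\[
\|F\mathbf 1_Y\|^2_{L^nL^q}\sim h^2\eta^{\frac2q-\frac2n}|Y|^{\frac2n}\les\la^{-\frac2q}\,2^{2i}S_i^{\frac2n}\lesssim\la^{-\frac2q}.\qedhere
\]
\end{proof}

\section{Proof of the sufficiency part of Theorem \ref{main}}\label{sec5}

\subsection{Preparatory results}
In the $j$th term of $S_q(\A f)$, write $f=\sum_{k\in\Z}P_{k-j}f$. Let $\mathfrak M$ be the Hardy--Littlewood maximal operator. For $k\le0$,
\[
\int_1^2|\partial_tA_{2^jt}P_{k-j}f|\,dt\lesssim2^k\,\mathfrak M(\widetilde P_{k-j}f).
\]
By the Fefferman--Stein and Littlewood--Paley inequalities, these terms give a bounded contribution for all $q\ge2$. For $k\ge1$ put
\[
U^k_qf=\Big(\sum_{j\in\Z}\int_1^2|A_{2^jt}P_{k-j}f|^q\,dt\Big)^{1/q}.
\]
The function $2^{-k}\partial_tA_{2^jt}P_{k-j}f$ is a sum of $n$ terms of the same form as $A_{2^jt}P_{k-j}f$, with $\chi$ replaced by $-\gamma_i\chi$ and $P_l$ by $2^{-l}\partial_iP_l$. These changes affect none of our upper bounds. By \eqref{sob} with $R=2^k$, it therefore suffices to prove
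\begin{equation}\label{goal}
\|U_q^kf\|_p\lesssim2^{-k(1/q+\delta)}\|f\|_p\quad\text{for some }\delta>0,
\end{equation}
for values of $q>q_n(p)$ arbitrarily close to $q_n(p)$.

The sum over $j$ is handled in \cite{BOR,GS} with the sharp maximal function. Since $q>p/2$ here, a short duality argument, modelled on the proof of Rosenthal's inequality, is available.

\begin{lemma}\label{glob}
If $\max\{2,p/2\}<q<p$, then $\|U^k_qf\|_p\lesssim_\eps2^{-k(\sigma(p)-\eps)}\|f\|_p$.
\end{lemma}

\begin{proof}
Put $\varrho=p/q\in(1,2)$, $f_j=\widetilde P_{k-j}f$ and $v_j=\int_1^2|A_{2^jt}P_{k-j}f_j|^qdt$. Let $\omega_j(x)=c2^{-jn}(1+|2^{-j}x|^2)^{-n}$, normalised to have integral $1$. Frequency localisation gives $v_j\lesssim v_j*\omega_{j-k}$. Hence, for $g\ge0$ with $\|g\|_{\varrho'}=1$,
\[
\sum_j\int v_jg\lesssim\sum_j\int(v_j*\omega_j)g+\sum_{i=1}^k\sum_j\int v_j\,|g*(\omega_{j-i}-\omega_{j-i+1})|.
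\]

Since $\varrho'>2$, interpolation between $L^2$ and $L^\infty$ gives $\sum_j\|g*(\omega_{j-1}-\omega_j)\|_{\varrho'}^{\varrho'}\lesssim1$. By H\"older's inequality and Theorem \ref{LS}, the double sum is at most a constant times
\[
k\Big(\sum_j\|v_j\|_\varrho^\varrho\Big)^{1/\varrho}\lesssim k2^{-kq(\sigma(p)-\eps)}\Big(\sum_j\|f_j\|_p^p\Big)^{q/p}\lesssim k2^{-kq(\sigma(p)-\eps)}\|f\|_p^q.
\]

For the first sum, note that the kernel of $A_{2^jt}P_{k-j}$ is $O(2^{-k}\omega_j)$ for $|x|\ge C2^j$. Apply Theorem \ref{LS} with exponent $q$ on cubes of side $2^j$. Since $\sigma(q)\ge\sigma(p)$, this gives
\[
v_j*\omega_j\lesssim2^{-kq(\sigma(p)-\eps)}\,|f_j|^q*\omega_j.
\]
Finally, $\sum_j\int(|f_j|^q*\omega_j)g\lesssim\int\sum_j|f_j|^q\,\mathfrak Mg\lesssim\|f\|_p^q$ by the Littlewood--Paley inequality, as $q>2$.
\end{proof}

\subsection{Proof of sufficiency in Theorem \ref{main}}
We prove \eqref{goal} in two cases.

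\medskip\noindent\textbf{Case 1: $p>\max\{n,2n-4\}$.} Here $q_n(p)=1/\sigma(p)<p$. For $q_n(p)<q<p$ we have $1/q<\sigma(p)$, and Lemma \ref{glob} gives \eqref{goal}.

\medskip\noindent\textbf{Case 2: $n<p\le2n-4$.} Let $p_1>2n-4$, so that $\sigma(p_1)>1/p_1$. Define $\theta\in(0,1)$ and $q$ by
\[
\Big(\frac1p,\frac1q\Big)=(1-\theta)\Big(\frac1n,\frac1{q_*}\Big)+\theta\Big(\frac1{p_1},\frac1{p_1}\Big).
\]
Then $q\ge p$. Complex interpolation between Theorem \ref{mixed} and Theorem \ref{LS} at $p_1$ gives, for some $\delta>0$,
\[
\|A_tP_kf\|_{L^pL^q}\lesssim2^{-k(1/q+\delta)}\|f\|_p.
\]
By $\ell^p\subset\ell^q$ and rescaling,
\[
\|U_q^kf\|_p^p\lesssim2^{-kp(1/q+\delta)}\sum_j\|\widetilde P_{k-j}f\|_p^p\lesssim2^{-kp(1/q+\delta)}\|f\|_p^p,
\]
which is \eqref{goal}. Both $(\frac1n,\frac1{q_*})$ and $(\frac1{2n-4},\frac1{2n-4})$ lie on the line $\frac{n-1}q=\frac12+\frac1p$. Hence $q$ tends to $\frac{2(n-1)p}{p+2}=q_n(p)$ as $p_1$ decreases to $2n-4$. This completes the proof of Theorem \ref{main}.\qed

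\begin{thebibliography}{99}
\bibitem{BCRS} D. Beltran, A. Carbery, L. Roncal and A. Seeger, \emph{A lower bound for a variation norm operator associated with circular means}, arXiv:2602.15528.
\bibitem{BGHS} D. Beltran, S. Guo, J. Hickman and A. Seeger, \emph{Sharp $L^p$ bounds for the helical maximal function}, Amer. J. Math. 147 (2025).
\bibitem{BH} D. Beltran and J. Hickman, \emph{A counterexample for local smoothing for averages over curves}, arXiv:2505.07788.
\bibitem{BOR} D. Beltran, R. Oberlin, L. Roncal, A. Seeger and B. Stovall, \emph{Variation bounds for spherical averages}, Math. Ann. 382 (2022), 459--512.
\bibitem{Bourgain} J. Bourgain, \emph{Averages in the plane over convex curves and maximal operators}, J. Analyse Math. 47 (1986), 69--85.
\bibitem{BDG} J. Bourgain, C. Demeter and L. Guth, \emph{Proof of the main conjecture in Vinogradov's mean value theorem for degrees higher than three}, Ann. of Math. 184 (2016), 633--682.
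\bibitem{CIW} A. Carbery, M. Iliopoulou and H. Wang, \emph{Some sharp inequalities of Mizohata--Takeuchi-type}, Rev. Mat. Iberoam. 40 (2024).
\bibitem{CLPY} A. Carbery, Z. K. Li, Y. Pang and P.-L. Yung, \emph{A weighted formulation of refined decoupling and inequalities of Mizohata--Takeuchi-type for the moment curve}, arXiv:2510.04345.
\bibitem{Fef} C. Fefferman, \emph{The multiplier problem for the ball}, Ann. of Math. 94 (1971), 330--336.
\bibitem{GGW} S. Gan, S. Guo and H. Wang, \emph{A restricted projection problem for fractal sets in $\R^n$}, Camb. J. Math. 12 (2024).
\bibitem{GMO} S. Gan, D. Maldague and C. Oh, \emph{Sharp local smoothing estimates for curve averages}, arXiv:2507.09696.
\bibitem{GOS} S. Gan, C. Oh and J. Shin, \emph{Sharp helical maximal estimates in all dimensions}, arXiv:2610.37250.
\bibitem{GS} A. Ghosh and K. Shuin, \emph{Variation bounds for averages over nondegenerate curves}, arXiv:2611.24746.
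\bibitem{GLYZ} S. Guo, Z. K. Li, P.-L. Yung and P. Zorin-Kranich, \emph{A short proof of $\ell^2$ decoupling for the moment curve}, Amer. J. Math. 143 (2021).
\bibitem{GSW} L. Guth, N. Solomon and H. Wang, \emph{Incidence estimates for well spaced tubes}, Geom. Funct. Anal. 29 (2019).
\bibitem{JSW} R. L. Jones, A. Seeger and J. Wright, \emph{Strong variational and jump inequalities in harmonic analysis}, Trans. Amer. Math. Soc. 360 (2008), 6711--6742.
\bibitem{Keich} U. Keich, \emph{On $L^p$ bounds for Kakeya maximal functions and the Minkowski dimension in $\R^2$}, Bull. London Math. Soc. 31 (1999), 213--221.
\bibitem{KLO1} H. Ko, S. Lee and S. Oh, \emph{Maximal estimates for averages over space curves}, Invent. Math. 228 (2022).
\bibitem{KLO2} H. Ko, S. Lee and S. Oh, \emph{Sharp smoothing properties of averages over curves}, Forum Math. Pi 11 (2023).
\bibitem{Lep} D. L\'epingle, \emph{La variation d'ordre $p$ des semi-martingales}, Z. Wahrsch. Verw. Gebiete 36 (1976), 295--316.
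\bibitem{OW} C. Oh and J. Woo, \emph{Improved $L^p$ bounds for the helical maximal function in dimensions $n\ge5$}, arXiv:2609.17466.
\bibitem{PS} M. Pramanik and A. Seeger, \emph{$L^p$ regularity of averages over curves and bounds for associated maximal operators}, Amer. J. Math. 129 (2007), 61--103.
\bibitem{Stein} E. M. Stein, \emph{Maximal functions. I. Spherical means}, Proc. Nat. Acad. Sci. U.S.A. 73 (1976), 2174--2175.
\end{thebibliography}

\end{document}
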